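\documentclass[a4paper]{article}
\usepackage{amsmath,amsthm,amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}
\newtheorem{question}{Question}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\PP}{\mathcal{P}}

\title{Sparse Gardens of Eden in the Game of Life}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that in the Game of Life, a band of dead rows whose height is at least a constant times the population can be lengthened by three rows without affecting the existence of a preimage. Consequently, finite-support Gardens of Eden are co-NP-complete when the live cells are listed by their binary coordinates, and having a finite-support preimage is in NP. We also construct a finite-support configuration that has preimages but no finite-support ones, and show that the padding thickness four of Salo and T\"orm\"a is optimal.
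\end{abstract}

\section{Introduction}

Conway's Game of Life \cite{Ga70} acts on an infinite grid of dead and live cells. In one step, a cell with three live neighbors becomes live, a cell with two keeps its state, and every other cell becomes dead. A configuration without a preimage is a \emph{Garden of Eden}. Salo and T\"orm\"a proved that the finite-support Gardens of Eden are in co-NP when the input is a rectangle containing all live cells \cite{ST22}, and later that this problem is co-NP-complete \cite{ST25}.

Such a rectangle can be exponentially larger than the list of its live cells. When the input is this list, their theorem only gives membership in co-NEXP, and they asked for the true complexity \cite[Question~3]{ST22}. Our main result determines it.

\begin{theorem}
\label{thm:main}
The set of finite-support Gardens of Eden for the Game of Life is co-NP-complete when the input is the list of live cells, with coordinates written in binary.
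\end{theorem}

The new part is the upper bound. It follows from a pumping theorem, by which the height of a tall empty band matters only modulo $3$.

\begin{theorem}
\label{thm:pump}
There is a constant $C$ with the following property. Suppose that the live cells of $y$ lie in at most $n \geq 1$ columns, and that $y$ has $Cn$ consecutive dead rows. Let $y'$ be obtained by inserting three more dead rows among them. Then $y$ has a preimage if and only if $y'$ does. The same equivalence holds for finite-support preimages.
\end{theorem}

The same proof settles \cite[Question~2]{ST22}, which asks whether the existence of a finite-support preimage is decidable.

\begin{theorem}
\label{thm:finite}
If a configuration with $n$ live cells has a finite-support preimage, then it has one whose live cells are within distance $Cn$ of its bounding rectangle. Having a finite-support preimage is in NP, for both encodings above.
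\end{theorem}

It was not known whether these two preimage problems differ \cite[Question~1]{ST22}. We show that they do, and the example also gives the optimal padding constant. By \cite[Theorem~3]{ST22}, if the thickness-$4$ zero-padding of a rectangular pattern is not an orphan, then neither is any thicker one. The best lower bound given there for this constant is $1$.

\begin{theorem}
\label{thm:sharp}
\begin{enumerate}
\item[(i)] There is a rectangular pattern whose thickness-$3$ zero-padding is not an orphan, while its thickness-$4$ zero-padding is.
\item[(ii)] There is a finite-support configuration that has a preimage, but has no preimage that differs from a doubly periodic configuration in finitely many cells. In particular it has no finite-support preimage.
\end{enumerate}
\end{theorem}

The difficulty in Theorem~\ref{thm:pump} is that empty space transmits information. Preimages of the all-dead configuration can contain periodic vertical strips that cannot be terminated. These were found in \cite[Proposition~1]{ST22}, and we call strips of their shape \emph{fences}. The method of \cite{ST22} rebuilds a preimage on a half-plane, whereas a band has to be matched on both sides. We show that fences are the only obstacle to this matching, and that a fence that begins away from the live cells of $y$ can be redesigned so that it falls apart. Only $2n$ fences escape this, so in some part of the band none of them ends. There we bring both sides to the same periodic normal form.

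We use three computer-assisted results from the literature: the periodization of traces from \cite{ST22}, and the hardness theorem and the charger gadget from \cite{ST25}. No new computer verification is needed. Numbered statements of these two papers refer to their arXiv versions.

\section{Definitions}

A \emph{configuration} is an element of $\{0,1\}^{\Z^2}$, where $1$ means live. It is \emph{finite-support} if it has finitely many live cells. The cell $(i,j)$ is in column $i$ and row $j$, and rows are numbered upward. The \emph{sum} of a cell is the number of live cells in the $3 \times 3$ square centered on it. We write $g$ for the Game of Life, so a cell is live in $g(x)$ exactly when its sum in $x$ is $3$, or its sum is $4$ and it is live in $x$. An \emph{orphan} is a finite pattern that occurs in no $g(x)$. The \emph{thickness-$c$ zero-padding} of a rectangular pattern surrounds it with $c$ layers of dead cells.

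A cell of $x$ is \emph{quiet} if it is dead in $g(x)$, and a row is quiet if all its cells are. A quiet cell is either \emph{low}, meaning that its sum is at most $2$, or \emph{high}, meaning that it has at least four live neighbors. We will often use the following facts.
\begin{itemize}
\item[(M)] A quiet cell with sum at least $3$ is high. Adding live cells keeps high cells high, and removing live cells keeps low cells low.
\end{itemize}
For a row $c$, write $c[i] = c_{i-1} + c_i + c_{i+1}$. Note that $c[i]$ and $c[i+1]$ differ by at most $1$.

\emph{Window $j$} consists of the rows $j-1, j, j+1$. The \emph{weight} $s_i$ of column $i$ in a window is its number of live cells there. The column is \emph{empty} if $s_i = 0$ and \emph{full} if $s_i = 3$.

A \emph{state} is a vertically $3$-periodic configuration all of whose cells are quiet. Its weights do not depend on the window. A vertically $3$-periodic configuration is a state if and only if each sum $s_{i-1}+s_i+s_{i+1}$ is at most $2$, or at least $5$, or equal to $4$ with $s_i = 0$. Thus each column of a state is entirely low or entirely high. A \emph{class} is a residue class of rows modulo $3$. The \emph{phase} of a periodic column of weight $2$ is the class in which it is dead.

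The following is the inclusion $S_{2,4}(F) \subset P_{2,3,3}(F)$ from the proof of \cite[Theorem~4]{ST22}.

\begin{lemma}[Salo and T\"orm\"a]
\label{lem:ST}
If rows $1,\dots,4$ of a configuration are quiet, then one can change its rows from $2$ upward so that all rows from $1$ upward are quiet and the rows from $5$ upward agree with a state.
\end{lemma}

\section{Fences}

\subsection{Rigid fences}

\begin{definition}
A finite or infinite interval $I$ of columns is a \emph{fence} in a window if its weights alternate between $0$ and $2$, at least two of them are $2$, and each finite end of $I$ has weight $0$. The columns of weight $2$ are its \emph{posts}, the others are its \emph{gaps}, and the gaps at the ends are \emph{outer}.
\end{definition}

Distinct maximal fences of a window are disjoint. An interval that is a fence in several consecutive windows is $3$-periodic there. If the middle cell of an outer gap is quiet, then the next column outside the fence cannot have weight $1$. We call that end \emph{closed} if this weight is $0$, and \emph{open} if it is at least $2$.

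Let $a,b,c$ be three consecutive rows, listed either upward or downward. Suppose that the gaps of $I$ are dead in $a$ and $b$, and that no post is dead in both. This holds, for example, when $I$ is a fence in the window centered on $a$. A post $i$ has \emph{type} $A$, $B$ or $C$ according as $(a_i,b_i)$ is $(1,1)$, $(1,0)$ or $(0,1)$. It is \emph{regular} if $c_{i-1}c_ic_{i+1}$ is $000$ for type $A$, or $010$ for types $B$ and $C$.

\begin{lemma}
\label{lem:all}
Suppose that row $b$ is quiet on $I$. If one post is regular, then all are, and $I$ is a fence in the window $a,b,c$. Otherwise each post $i$ is either \emph{heavy}, meaning that it has type $A$ or $B$ and $c[i]=3$, or \emph{light}, meaning that it has type $B$ or $C$, $c_i = 0$ and $c[i] \leq 1$.
\end{lemma}

\begin{proof}
Quietness at post $i$ says that $c[i]$ lies in $\{0,3\}$, $\{0,1,3\}$ or $\{0,1\}$, for the types $A$, $B$, $C$ respectively. So an irregular post is heavy or light.

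Suppose post $i$ is regular and $i+2$ is a post. Then $c_{i+1}=0$, so $c[i+2] \leq 1$. If post $i+2$ has type $A$, it is therefore regular. Otherwise the cell of row $b$ in column $i+1$ has sum $3 + c_{i+2}$, so $c_{i+2}=1$, and again the post is regular. The same argument applies to $i-2$.
\end{proof}

\begin{lemma}
\label{lem:rigid}
\begin{enumerate}
\item[(i)] Suppose $I$ is a fence in windows $j$ and $j+1$, and rows $j$ and $j+1$ are quiet. Then $I$ is maximal in both windows or in neither, and each end is closed in both or open in both.
\item[(ii)] Suppose $a,b$ are listed upward and the sequence of types along $I$ contains $ACA$, $BAB$ and $CBC$. Then $I$ is a fence in the window centered on $b$ and in all higher windows, for as long as their middle rows are quiet on $I$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) A larger fence in one of the windows has a regular post, so by Lemma~\ref{lem:all} it is a fence in the other. A weight changes by at most $1$ between the windows, so it cannot pass from $0$ to $2$ or back without being $1$.

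(ii) A light post cannot have two heavy neighbors, so an occurrence of $ACA$ forces all posts to be regular. In the next pair of rows the types have changed by $A \to B \to C \to A$, which permutes the three words.
\end{proof}

Part (ii) is the forcing argument of \cite[Proposition~1]{ST22}. We use it to make Lemma~\ref{lem:ST} respect given fences. For a set $\PP$ of disjoint fences, a \emph{corridor} is a maximal interval of columns that meets no member of $\PP$.

\begin{lemma}
\label{lem:keep}
Suppose rows $h,\dots,h+4$ of $x$ are quiet, and the members of $\PP$ are maximal fences in windows $h,\dots,h+4$. Then one can change the rows from $h+2$ upward so that all rows from $h$ upward are quiet, the rows from $h+5$ upward agree with a state, and the members of $\PP$ are fences in all windows from $h$ upward.
\end{lemma}

\begin{proof}
Consider one corridor. At each of its finite ends, keep the outer gap and the first post of the adjacent fence. Replace everything beyond that post so as to obtain an infinite vertically periodic fence whose types contain $ACA$, $BAB$ and $CBC$. Rows $h+1,\dots,h+4$ are still quiet, so Lemma~\ref{lem:ST} applies. By Lemma~\ref{lem:rigid}(ii), the artificial fences continue forever in the resulting configuration.

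Now take the contents of each corridor from its own such configuration, and continue the members of $\PP$ periodically. A cell in a corridor, or in an outer gap next to one, sees the same neighborhood as in that configuration. Every other cell sees only fence columns. Hence all are quiet.
\end{proof}

\subsection{Weak fences}

\begin{definition}
A maximal fence of a state is \emph{weak} if there is a class in which all its posts are live, except possibly for a first or last post at an open end.
\end{definition}

The next lemma turns any fence into weak ones, provided that we may alter it from its beginning.

\begin{lemma}
\label{lem:birth}
Suppose $I$ is a fence of $x$ in all sufficiently high windows. Let $j_0 \in \Z \cup \{-\infty\}$ be least such that it is a fence in all windows $j \geq j_0$. Suppose that $I$ is quiet in all rows $j \geq j_0-2$. Then, without changing $g(x)$, one can change the posts of $I$ in the rows $j \geq j_0-1$ so that the following hold in these rows.
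\begin{itemize}
\item Each post is either erased or $3$-periodic of weight $2$.
\item There is a class in which all remaining posts are live, except possibly for a first or last post at an open end of $I$.
\end{itemize}
No live cell is created below all the old live cells of its column.
\end{lemma}

\begin{proof}
Each end of $I$ has the same kind in all windows $j \geq j_0$. Only cells of $I$ see the posts. The cells in rows $j \geq j_0$ stay quiet if we change the phases of some posts and erase others, as long as no post at an open end is erased. Indeed, their sums are then $0$ or $2$, or $4$ at a gap, or unchanged at an outer gap. If $j_0 = -\infty$, we erase all posts except those at open ends, and are done.

Otherwise let $a,b,c,d$ be the rows $j_0, j_0-1, j_0-2, j_0-3$. By minimality of $j_0$ and Lemma~\ref{lem:all}, every post is heavy or light. We get rid of type $B$ in two steps, and it remains to check that rows $b$ and $c$ stay quiet.

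First, replace each heavy post $i$ of type $B$ by the periodic column of type $A$. Within the rows $a,b,c,d$, this only changes $b_i$ from $0$ to $1$. The three affected cells of row $b$ had sum at least $3$, so they were high. The cell $c_i$ was live and quiet, with $b[i]=0$ and $c[i]=3$, so $d[i] \geq 2$. Therefore each of the cells $c_{i \pm 1}$ saw two live cells in row $c$ and at least one in row $d$. So the three affected cells of row $c$ were high too. By (M), all six remain high.

Second, erase each light post $i$ of type $B$ that is not at an open end. Within the rows $a,b,c,d$, this only changes $a_i$ from $1$ to $0$, which does not affect the sums in row $c$. The cell $b_i$ was low and stays low. Consider $b_{i+1}$, the cell $b_{i-1}$ being symmetric.
\begin{itemize}
\item If $i+2$ is a heavy post, it now has type $A$. So $b_{i+1}$ has the four live neighbors $a_{i+2}$, $b_{i+2}$, $c_{i+1}$, $c_{i+2}$.
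\item If $i+2$ is a light post, the old sum of $b_{i+1}$ was $2+c_{i+1}$. If $i+1$ is a closed end, it was $1+c_{i+1}+c_{i+2}$. Both are at most $3$, so the cell was low and stays low.
\end{itemize}
Apart from posts at open ends, only types $A$ and $C$ remain, and these are live in the class of $b$. Live cells were created only in heavy posts, above the live cell $c_i$.
\end{proof}

\subsection{Normal forms}

\begin{definition}
Let $\PP$ be a set of maximal fences of a state. The state is in \emph{normal form} for $\PP$ if the following hold.
\begin{itemize}
\item Every corridor of width at most $4$ with two closed ends is empty.
\item In every other corridor, the first two columns from each closed end have weights $0$ and $2$, in this order, and all remaining columns are full.
\end{itemize}
A corridor is \emph{thin} if it has width $3$, one open end and one closed end.
\end{definition}

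A column of weight $2$ next to a full column will be called a \emph{cap}. A normal form is determined by the contents of the members of $\PP$, the kinds of their ends, and the phases of the caps.

\begin{lemma}
\label{lem:normal}
There is a constant $K_0$ with the following property. Let $z$ be a state and $\PP$ a set of its maximal fences such that all its other maximal fences are weak. Then for every $j$ there is an everywhere quiet configuration that agrees with $z$ on the rows up to $j$ and on the members of $\PP$, and agrees with a state in normal form for $\PP$ from row $j+K_0$ upward. The phases of the caps outside thin corridors can be prescribed arbitrarily.
\end{lemma}

\begin{proof}
We pass from state to state a bounded number of times. Each transition is made in parallel along the whole line and takes a bounded number of rows.

Two kinds of transition are clearly quiet. First, we can switch at any row between two states that differ in one class only, since every window of the result is a window of one of them. Second, by (M), we can \emph{fill}, that is, make full every column $i$ such that $i-1,i,i+1$ are high. Likewise we can \emph{clear}, that is, make empty every column $i$ such that $i-1,i,i+1$ are low. Filling and clearing change neither the fences nor the set of high columns.

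\medskip\noindent\emph{Stage 1: filling.}
After filling, we claim:
\begin{itemize}
\item[(F)] Every high column is a gap between two posts of a fence, or lies within distance $1$ of a full column.
\end{itemize}
A high column $i$ with two high neighbors is full. So suppose, by symmetry, that $i-1$ is low and $i+1$ is not full. The sums at $i$ and $i-1$ differ by $s_{i+1}-s_{i-2} \leq 2$, so they are $4$ and $2$, and the weights of $i-2,\dots,i+1$ are $0,2,0,2$. If $i+1$ were high, then $s_{i+2}=3$, and column $i+1$ would have been filled. So $i+1$ is low, $s_{i+2}=0$, and $[i-2,i+2]$ is a fence. This proves (F). In particular, the column just outside an open end of a maximal fence is full.

\medskip\noindent\emph{Stage 2: removing the weak fences.}
Let $J \notin \PP$ be a maximal fence, and let $r$ be a class that shows it to be weak. Call a post \emph{exceptional} if it is dead in class $r$. If $J$ has at most three posts and two are exceptional, then only two phases occur, and we change $r$ so that no post is exceptional. Thus two exceptional posts are never neighbors and never share a neighboring post.

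In class $r$, make the ordinary posts dead, and make each exceptional post and its two gaps live. Away from exceptional posts, the weights on $J$ now alternate between $0$ and $1$. The sums there are at most $2$, except that an outer gap at an open end has sum $4$ and weight $0$. At an exceptional post, the weights starting from the full column outside are $3,1,3,1,1,0$. The middle four of these columns have sums $7,5,5,2$, and the full column stays high.

So the result is a state. No new fence appears, since the changed columns have odd weight. We do this in three rounds, one for each $r$, and then fill again. Now (F) holds and $\PP$ is the set of all maximal fences.

\medskip\noindent\emph{Stage 3: short pockets.}
Clear. By (F), a column of a corridor is high exactly when it is within distance $1$ of a full column. A \emph{pocket} is a maximal interval of non-full columns in a corridor. Each side of a pocket is a full column, a closed end, or infinite. A pocket between two full columns has width at least $3$, since we have filled.

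Suppose that such a pocket has width $3$ or $4$. We make it full above some pair of rows $a,b$, listed upward. The cells of the pocket above $b$ then have at least five live neighbors, and high cells stay high. Each low cell of the pocket in row $b$ has three live neighbors above it, so it needs just one more in rows $a,b$. If one of the low columns is nonempty, choose $a$ to contain a live cell of that column. Otherwise the weights of the pocket are $2,0,0,2$, and any choice works.

\medskip\noindent\emph{Stage 4: creating caps.}
Consider a side of a remaining pocket that is a full column. Number this column $0$, and the next ones $1,2,3$. Column $1$ is high. Column $2$ is in the pocket and is low, since a full column at distance $2$ from a closed outer gap would produce the sum $3$. Column $3$ is empty, being cleared or an outer gap. Hence $(s_1,s_2)$ is $(0,1)$, $(0,2)$, $(1,1)$ or $(2,0)$.

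We reach $(2,0)$ by only adding live cells to column $1$ and only removing them from column $2$. By (M), columns $0$ and $3$ then stay quiet. If $s_1+s_2=1$, add a live cell to column $1$ in a class where column $2$ is dead. Next, in every class where column $2$ is live and column $1$ is dead, move the live cell to column $1$. After each of these one-class changes, columns $1$ and $2$ have sums $5$ and $2$.

The only case left is that both columns are live in the same single class $r$. Starting from a row $j'$ of class $r$, make column $2$ empty, and make column $1$ live in class $r+1$ as well. The sums differ from $5$ and $2$ only in row $j'-1$. There they are $4$ and $1$, and the cell of column $1$ is dead, so both cells are quiet.

\medskip\noindent\emph{Stage 5: empty runs.}
The corridors now consist of full columns, caps, and runs of empty columns. We count the outer gap at a closed end as part of the adjacent run, so every run has length at least $2$. We use two more transitions, written in terms of weights.

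The first is $0000000 \to 0023200$. Make the middle column live from some row on. Starting two rows higher, fill each of its two neighbors with the sequence $110110\cdots$. The weights of these three columns in successive windows are $010$, $020$, $131$, $232$, $232,\dots$. In the window with weights $131$, the two side cells of the middle row are dead. So all cells are quiet.

The second is $32000 \to 33200$. Starting from a row where the cap is dead, make the cap full, and fill the next column with $110110\cdots$. That column has sum $4$ at one dead cell and sum $5$ from then on. The column after it has sum at most $2$. So all cells are quiet.

Apply the first transition to a maximal family of disjoint intervals of seven empty columns. All runs now have length at most $10$. A run that is not adjacent to a cap has length at most $6$, and consists of two outer gaps with at most four columns between them. Shorten every other run to length $2$ with the second transition, working from one side. Finally remove the pockets $2,0,0,2$ between full columns as in Stage~3. The state is now in normal form.

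\medskip\noindent\emph{Stage 6: phases.}
To shift the phase of a cap by one, insert an extra dead cell into it, so that it reads $\cdots 110\,1100\,110 \cdots$. In two windows the cap then has weight $1$, and its middle cell is dead with sum $4$. The adjacent full column keeps a sum of at least $5$ if its other neighbor is nonempty. This holds unless the corridor is thin. Two rounds suffice to reach any phases.
\end{proof}

In a thin corridor the phase cannot be changed, but it will not need to be.

\begin{lemma}
\label{lem:thin}
If two maximal fences bound a thin corridor in a window whose middle row is quiet, then the middle column of the corridor has weight $2$.
\end{lemma}

\begin{proof}
Starting from the open end, let the weights be $p,q,0$, where $p \geq 2$. The third column has sum $q$, so $q \leq 2$. The first column has sum $p+q$. If $q=0$, then $p=2$ and the fence at the open end is not maximal. If $q=1$, then the first column has sum $3$, or it is full with sum $4$, and neither is quiet.
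\end{proof}

\section{Application to Gardens of Eden}

\begin{proof}[Proof of Theorem~\ref{thm:pump}]
Let $K = K_0+6$, $N = 2K+4$ and $C = 3N+5$. Suppose that rows $0,\dots,H$ of $y$ are dead, where $H+1 \geq Cn$, and let $g(x)=y$. We construct preimages of the two configurations obtained by moving the part of $y$ above row $H$ up or down by three rows. This gives both implications. Call a column \emph{occupied} if it contains a live cell of $y$.

\medskip\noindent\emph{Choosing the windows.}
At most $n$ maximal fences of window $1$ of $x$ meet an occupied column. Follow each of them upward, and mark the last window up to which it remains a fence, if there is one. Do the same downward from window $H-1$. At most $2n$ windows are marked, and $H-1 \geq (2n+1)(N+1)$. So among the windows $1,\dots,H-1$ there are consecutive unmarked ones $h,\dots,h+N$.

Let $\PP$ be the set of intervals that are maximal fences in all of the windows $h,\dots,h+N$. By Lemma~\ref{lem:rigid}(i), the kinds of their ends are constant there. By Lemma~\ref{lem:thin}, the middle columns of thin corridors are $3$-periodic there. Fix a normal form $z$ for $\PP$ that has these kinds of ends and continues the periodic contents of the members of $\PP$ and of these middle columns. Choose the phases of its other caps arbitrarily.

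\medskip\noindent\emph{The lower half.}
Apply Lemma~\ref{lem:keep} to obtain a configuration $x^1$. It agrees with $x$ up to row $h+1$, it is quiet from row $0$ upward, and it agrees with a state from row $h+5$ upward. The members of $\PP$ are maximal fences of this state.

Let $I \notin \PP$ be another maximal fence of this state, and define $j_0 \leq h+6$ as in Lemma~\ref{lem:birth}. We claim that $I$ is quiet in $x^1$ in all rows $j \geq j_0-2$. This is clear if $j_0 \geq 2$. If $j_0 \leq 1$, then by Lemma~\ref{lem:rigid}(i), $I$ is a maximal fence in windows $1,\dots,h$ of $x^1$, and these are windows of $x$. If $I$ met an occupied column, then by the choice of $h$ it would remain a fence of $x$ up to window $h+N$, so it would be in $\PP$. Thus $I$ meets no occupied column, and it is quiet in every row.

We may therefore apply Lemma~\ref{lem:birth} to all these fences. The applications do not interfere with each other or with $\PP$, since the fences are disjoint and only posts are changed. The result $x^2$ has the same image as $x^1$, and agrees with a state from row $h+5$ upward. Erasing a post creates no new fence, since both of its neighboring columns are empty. Hence every maximal fence of the new state outside $\PP$ is a piece of some $I$ as above, and is weak.

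Now apply Lemma~\ref{lem:normal} with $j=h+6$. We obtain a configuration $x^-$ whose image agrees with $y$ below row $0$ and is dead from row $0$ upward, and which is in normal form from row $h+K$ upward.

This normal form can be taken to be $z$. Indeed, Lemma~\ref{lem:birth} was not applied to any column adjacent to a member of $\PP$ or inside a thin corridor. On those columns $x^-$ therefore agrees with $x$ in window $h$. By Lemmas~\ref{lem:rigid}(i) and~\ref{lem:thin}, the kinds of ends and the phases in thin corridors do not change above that window. We prescribe the other phases to be those of $z$.

\medskip\noindent\emph{Gluing.}
The reflected argument gives a configuration $x^+$ that agrees with $z$ up to row $h+N-K = h+K+4$. Its image agrees with $y$ above row $H$ and is dead up to row $H$. Shift $x^+$ up or down by three rows. Since $z$ is $3$-periodic, the shifted configuration agrees with $x^-$ on rows $h+K$ and $h+K+1$. Gluing along these two rows gives the desired preimage.

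\medskip\noindent\emph{Finite supports.}
Suppose the live cells of $x$ lie in $[\alpha,\beta] \times [\gamma,\delta]$, where $\gamma \leq 0$ and $\delta \geq H$. Before starting, add to $x$ two vertically periodic fences on the columns $(-\infty,\alpha-2]$ and $[\beta+2,\infty)$. This does not change the image. Both fences belong to $\PP$ and have closed ends, so the columns $\alpha-1$ and $\beta+1$ stay dead throughout the construction. We can therefore erase the two fences from the final preimage without changing its image. By the last claim of Lemma~\ref{lem:birth}, its remaining live cells lie in
\begin{equation}
\label{eq:box}
[\alpha,\beta] \times [\gamma,\delta \pm 3],
\end{equation}
where the sign is that of the shift.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let the input list $n \geq 1$ live cells. Between two consecutive rows containing live cells, replace every band of more than $Cn+2$ dead rows by a band whose height is in $[Cn,Cn+2]$ and is the same modulo $3$. Then do the same for columns. This takes polynomial time. By Theorem~\ref{thm:pump} and the rotational symmetry of $g$, it does not affect the existence of a preimage.

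The new configuration fits in a square of side $O(n^2)$, so we can write it out as a rectangular pattern. For that encoding, finite-support Gardens of Eden are in co-NP \cite[Theorem~1]{ST22}. They are also co-NP-hard for that encoding \cite{ST25}, and a rectangular pattern can be converted to a list in polynomial time.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:finite}]
Let $y$ have $n \geq 1$ live cells and a finite-support preimage. Choose a rectangle of least perimeter that contains the live cells of $y$ and those of some preimage. Suppose it extends at least $Cn$ rows above the live cells of $y$. Apply the construction for Theorem~\ref{thm:pump} to these rows, with the downward shift. This leaves $y$ unchanged, and by \eqref{eq:box} it produces a preimage in a smaller rectangle, a contradiction. The other three sides are symmetric.

For the rectangular encoding, this preimage is a certificate of polynomial size. For the list encoding, first compress the input as in the previous proof, which also preserves the existence of a finite-support preimage.
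\end{proof}

\section{Forcing a fence}

Salo and T\"orm\"a pointed out that their Question~1 would have a negative answer if a finite pattern could force a rigid fence into its preimages. They also gave a pair of rows that can be continued quietly by three rows but not by four \cite[Sections~4 and~5]{ST22}. We construct a pattern that forces both features. It starts from the following tools.

A horizontal \emph{wire} is a stretch of two adjacent live rows in an image. It \emph{carries a signal} in a preimage if, in the four rows centered on the wire, every third column reads $1111$ and the others read $0000$.

\begin{lemma}[{\cite[Sections~3 and~4.1]{ST25}}]
\label{lem:charger}
A signal on part of a wire forces the same periodic signal along the rest of the wire. There is a rectangular pattern, the \emph{charger}, with a wire leaving through its right side, such that this wire carries a signal in every preimage. The charger has a preimage in which the signal continues through its border.
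\end{lemma}

We define a configuration $x$ as follows, where $m$ is a large constant. All cells that are not mentioned are live.
\begin{itemize}
\item To the left of column $-10$ and below row $0$, place a preimage of the charger. Its signal occupies rows $-3m-5,\dots,-3m-2$ and is live in the columns divisible by $3$. Prolong the signal up to column $50$.
\item In row $-3m-1$, the cells in columns $-4,-3,42,43$ are dead.
\item The rows $j \in [-3m,1]$ with $j \not\equiv 2 \pmod 3$ are dead in columns $0,\dots,40$.
\item In columns $0,\dots,40$, rows $2,\dots,8$ are given by the following table.
\end{itemize}
\begin{verbatim}
   column  0          10         20         30         40
   row 8   1111111111 1100001010 1010101000 1000100010 1
   row 7   1111111100 0000100010 1000100010 0010101000 1
   row 6   1111110010 1100101000 0010001010 1010001010 1
   row 5   1111001000 0000001010 1010101000 1000100010 1
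   row 4   1000100001 1100100010 1000100010 0010101000 1
   row 3   0000001100 0000010000 0000000010 0000001000 0
   row 2   0111100111 0011101110 0111011101 1101110111 0
\end{verbatim}
Columns $2,\dots,13$ of rows $4$ and $5$ are the first twelve columns of the pair of rows in \cite{ST22}. In rows $4$ and $5$, the posts $14,16,\dots,36$ of the interval $[13,37]$ have the types
\[ B\,C\,A\,A\,C\,A\,C\,B\,C\,B\,A\,B, \]
and this word contains $ACA$, $CBC$ and $BAB$.

Let $P$ be the restriction of $g(x)$ to $[-M,M] \times [-M,4]$, where $M$ is so large that all dead cells of $x$ lie in $(-M,M)^2$.

\begin{lemma}
\label{lem:force}
Every configuration whose image agrees with $P$ on its domain agrees with $x$ on $[1,37] \times \{4,5\}$.
\end{lemma}

\begin{proof}
We determine the rows from the bottom up. Suppose two consecutive rows are known, and let $t$ be the next one. Let $k_i$ be the number of live cells of the known rows in columns $i-1,i,i+1$. The image of the upper known row in column $i$ tells us whether $t[i]=3-k_i$, if that cell is dead, and whether $t[i] \in \{3-k_i,4-k_i\}$, if it is live. We say that column $i$ \emph{fixes a cell} if two of $t_{i-1},t_i,t_{i+1}$ are known and this information determines the third.

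\medskip\noindent\emph{Row $-3m-1$.}
By Lemma~\ref{lem:charger}, the wire carries a signal, live in the columns congruent to some $\rho$ modulo $3$. So $k_i=2$. Within columns $-5,\dots,45$, the image of the top row of the signal is live exactly in columns $-4,-3,42,43$.

If $\rho=1$, this gives $t[-4]=t[-3]=1$ and $t[-5],t[-2] \in \{0,3\}$. Then $t[-5]=t[-2]=0$, which contradicts $t[-4]=1$. Columns $41,\dots,44$ exclude $\rho=2$ in the same way. So $\rho=0$.

For $-2 \leq i \leq 41$ we have $t[i] \neq 1$, so these values are all $0$ or all at least $2$. If $t[41]=0$, then columns $42,43,44$ give $t_{43}t_{44}t_{45}=101$, whereas column $45$ requires $t[45] \in \{0,3\}$. So the values are at least $2$, and they equal $3$ at the multiples of $3$. Thus the row is live on $[0,40]$.

\medskip\noindent\emph{Rows $-3m,\dots,1$.}
The image is live on $[1,39] \times [-3m-1,0]$. For row $-3m$ we have $k_i=4$, so this row is dead on $[0,40]$. From then on, a live row followed by a dead row forces a dead row, and two dead rows force a live row. A dead row followed by a live row gives $t[i] \leq 1$. A live cell of $t$ would then have a dead neighbor in $t$, in a column of $[1,39]$, with sum at least $4$. That neighbor would be dead in the image, so $t$ is dead on $[0,40]$.

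\medskip\noindent\emph{Row $2$.}
The image shows where $t[i]=3$. In the table, every live run of this row has length at least $3$, and every dead cell is next to such a run. So the row is determined on $[0,40]$.

\medskip\noindent\emph{Row $3$.}
For $i = 1,4,9,12,18,21,23,25,31,33,39$, the image gives $t[i] \in \{0,3\}$, and it gives $t[i'] \leq 1$ for a neighbor $i'$ of $i$. So $t[i]=0$. Next, $t[6]=2$ determines $t_6$ and $t_7$. For $i=15,28,36$ we have $t[i]=1$ and $t[i \pm 1] \geq 1$, while $t_{i \pm 2}=0$ is known. This determines the remaining cells of $[0,40]$.

\medskip\noindent\emph{Row $4$.}
The image gives $t[i]=0$ for $i=2,7,16,22,26,30,38$. It gives $t[11]=2$ and $t[12]=1$, so $t_{10}=1$ and $t_{13}=0$. Then the columns
\[ 3,4,9,10,11,13,17,18,19,23,27,31,32,33,37,36, \]
in this order, each fix one new cell. This determines the row on $[1,39]$.

\medskip\noindent\emph{Row $5$.}
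The image gives $t[2]=3$. For $i=14,28,36$ it gives $t[i] \in \{0,3\}$ and $t[i+1]=1$, so $t[i]=0$. Then the columns
\[ 3,4,\dots,9, \quad 15,16,\dots,21, \quad 27,29,35,34,33,31, \]
in this order, each fix one new cell. Since $t_{10}=0$ and $t[11] \in \{0,3\}$, we get $t_{11}=t_{12}=0$. Finally, $t[23]=t[25]=2$ and $t[24] \leq 1$ give $t_{23}t_{24}t_{25}=010$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sharp}]
(i) Rows $5,6,7$ of $x$ are quiet. On columns $13,\dots,39$ this holds because they form a fence with a closed left end and an open right end. On the other columns it is read off from the table. In the rows up to $4$, every cell outside the domain of $P$ has sum $9$. So the thickness-$3$ zero-padding of $P$ occurs in $g(x)$.

Suppose the thickness-$4$ zero-padding of $P$ has a preimage, and call its rows $6,7,8,9$ by the names $c,d,e,f$. By Lemmas~\ref{lem:force} and~\ref{lem:rigid}(ii), the interval $[13,37]$ is a fence in windows $5,\dots,8$. Column $12$ is dead in rows $4$ and $5$, so the left end is closed, and column $12$ is dead in $c,d,e,f$.

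We use the following observation twice.
\begin{itemize}
\item[($*$)] Let $u,v,w$ be consecutive rows with $v$ quiet. Suppose that $u$ is dead on $[8,12]$, that $v_{10}=v_{11}=1$, and that $v_{12}=w_{12}=0$. Then column $11$ gives $w_{10}=w_{11}=0$, and column $10$ gives $v_9=w_9=0$. If also $v_8=1$, then column $9$ gives $w_8=0$.
\end{itemize}

Quietness of row $5$ gives
\[ c[3] \geq 2, \quad c[6] \leq 1, \quad c[10] \geq 1, \quad c[7],c[8] \neq 2, \quad c[4],c[5],c[9],c[11] \neq 1. \]
Hence $c[7],c[8] \leq 1$ and $c_{10}=c_{11}$. If $c_{10}=0$, then $c_9=1$ and so $c_8=1$, contradicting $c[8] \leq 1$. So $c_{10}=c_{11}=1$, and ($*$) gives $c_9=0$. Then $c_8=1$ and $c_6=c_7=0$, and by ($*$) the row $d$ is dead on $[8,12]$. Also $c_4=c_5$. Both are $1$, since otherwise $c_3=0$ and $c[3] \leq 1$.

Quietness of row $c$ now gives $d[5] \geq 2$ and $d[6],d[7] \neq 1$, which forces $d_6=d_7=1$. Quietness of row $d$ gives $e[7] \geq 2$ and $e[i] \neq 1$ for $8 \leq i \leq 11$, so all these values are at least $2$. Thus $e_{10}=e_{11}=1$. By ($*$) we get $e_9=0$, hence $e_7=e_8=1$ and $f_8=f_9=0$. The live neighbors of the live cell $e_8$ are now $d_7$, $e_7$ and possibly $f_7$. So this cell survives, although it lies in the padding. This is a contradiction.

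\medskip
(ii) Change $x$ above row $5$ as follows. Continue the fence $[13,39]$ periodically, make column $12$ empty and column $11$ periodic of weight $2$, and make all other columns full. Call the result $x_1$. Its image has finite support, agrees with $P$, and is dead on $[13,39] \times [5,\infty)$. By Lemmas~\ref{lem:force} and~\ref{lem:rigid}(ii), every configuration whose image has the last two properties has the fence $[13,37]$ in all windows from $5$ upward.

Let $x_2$ be $x_1$ rotated so that its fence points to the right, and translated far to the right. Let $y$ be the image of the configuration whose dead cells are those of $x_1$ and those of $x_2$. Then $y$ has finite support, and each of its preimages contains both infinite fences.

Suppose such a preimage differs in finitely many cells from a doubly periodic configuration $z$. By periodicity, a post of the vertical fence gives a column of $z$ that has weight $2$ in every window. Two neighboring gaps of the horizontal fence give two entirely dead rows of $z$ at distance $2$. In the window containing these two rows, every weight is at most $1$, a contradiction.
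\end{proof}

The last step, in which two perpendicular forced strips cannot cross, follows \cite[Proposition~2]{ST22}. Gan, Li and Zhu \cite{GLZ26} use the same idea for the limit set of the Game of Life.

\section{Questions and additional observations}

We have not optimized the constant $C$, and we have not shown that the factor $n$ in Theorem~\ref{thm:pump} is needed. We expect that it is. Two fences whose outer gaps are adjacent can prevent each other from ending, so a long chain of them may have to end one fence at a time.

\begin{question}
Can $Cn$ be replaced by a constant in Theorems~\ref{thm:pump} and~\ref{thm:finite}?
\end{question}

Theorem~\ref{thm:pump} counts occupied columns, so it does not give a polynomial bound for inputs that can describe exponentially long runs of live cells.

\begin{question}
Are finite-support Gardens of Eden in co-NP under the run-length encoding, with run lengths written in binary?
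\end{question}

\begin{thebibliography}{9}

\bibitem{GLZ26}
Z.~Gan, Z.~Li and J.~Zhu.
\newblock The ultimate fate of Life is not shared.
\newblock arXiv:2609.34122, 2026.

\bibitem{Ga70}
M.~Gardner.
\newblock Mathematical games: The fantastic combinations of John Conway's new solitaire game ``Life''.
\newblock \emph{Scientific American}, 223(4):120--123, 1970.

\bibitem{ST22}
V.~Salo and I.~T\"orm\"a.
\newblock Gardens of Eden in the Game of Life.
\newblock In A.~Adamatzky, editor, \emph{Automata and Complexity}, volume~42 of \emph{Emergence, Complexity and Computation}. Springer, 2022. arXiv:1912.00692.

\bibitem{ST25}
V.~Salo and I.~T\"orm\"a.
\newblock Structure and computability of preimages in the Game of Life.
\newblock \emph{Theoretical Computer Science}, 1042:115237, 2025. arXiv:2308.10198.

\end{thebibliography}

\end{document}
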